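\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\es}{e^\ast}
\newcommand{\Es}{E^\ast}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\begin{document}

\title[Eisenstein series and overconvergence by descent]{Eisenstein series, Katz expansions, and overconvergence by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $p\ge 5$ be prime. We give a short proof of the explicit rates of overconvergence that Kiming and Rustom found for the members $V(\Es_{(s,0)})/\Es_{(s,0)}$ of the Eisenstein family. The function $E_{n(p-1)}/E_{p-1}^n$ has a finite Katz expansion, so it overconverges at the required rate with some power of $p$ as denominator. One application of the $U$ operator lowers that power, until only $p$ is left. In a supplement we show that the conditional results of Kiming and Rustom hold for all $p\ge 5$, and we replace their constant $\frac23$ by $\frac{p-1}{p}$.
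\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro} We fix a prime $p\ge 5$ and write $v_p$ for the $p$-adic valuation with $v_p(p)=1$. Modular forms have tame level $1$ and are identified with their $q$-expansions. The operators $U$ and $V$ send $\sum a_mq^m$ to $\sum a_{pm}q^m$ and $\sum a_mq^{pm}$, respectively.

For even $k\ge 4$ and for $s\in\N=\{1,2,\ldots\}$ we have the Eisenstein series
$$
E_k = 1-\frac{2k}{B_k}\sum_{m\ge 1}\sigma_{k-1}(m)q^m , \qquad
\Es_{(s,0)} = 1-\frac{2s}{B_{s,\tau^{-s}}}\sum_{m\ge 1}\sum_{\substack{d\mid m\\ p\nmid d}} d^{s-1}\tau(d)^{-s}q^m .
$$
Here $\tau$ is the Teichm\"uller character, and all its powers are taken with modulus $p$. Coleman's construction of $p$-adic families of eigenforms \cite{coleman} rests on the overconvergence of $V(\Es_{(1,0)})/\Es_{(1,0)}$. Explicit rates for functions of this kind were essential to the description of the boundary of the eigencurve for the primes $2$ and $3$, cf.\ \cite{bk}, \cite{roe}. For $p\ge 5$ such rates were obtained by Kiming and Rustom \cite{kr}, and our purpose is to give a simpler proof of their result.

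As in \cite{kr}, let $M_0(\Z_p,\ge\rho)$ be the set of $p$-adic modular functions over $\Z_p$ whose Katz expansion $\sum_i b_iE_{p-1}^{-i}$ satisfies $v_p(b_i)\ge\rho i$ for all $i$; see section \ref{sec:prelim}. The main theorem of \cite{kr} is the following.

\begin{thmx}[Kiming--Rustom]\label{thm:A} For every $s\in\N$,
$$
\frac{V(\Es_{(s,0)})}{\Es_{(s,0)}} \in \frac1p M_0\left(\Z_p,\ge\frac1{p+1}\right) \cap M_0\left(\Z_p,\ge\frac23\cdot\frac1{p+1}\right).
$$
\end{thmx}

It comes with two companions, which we also prove. When $p-1$ divides $k$, put $\Es_k:=\Es_{(k,0)}=(E_k-p^{k-1}V(E_k))/(1-p^{k-1})$. For $n\in\N$ put
$$
e_n:=\frac{E_{n(p-1)}}{E_{p-1}^n},\qquad \es_n:=\frac{\Es_{n(p-1)}}{E_{p-1}^n}.
$$

\begin{thmx}[Kiming--Rustom]\label{thm:B} For every positive multiple $k$ of $p-1$,
$$
\frac{V(E_k)}{E_k} \in \frac1p M_0\left(\Z_p,\ge\frac1{p+1}\right) \cap M_0\left(\Z_p,\ge\frac23\cdot\frac1{p+1}\right).
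$$
\end{thmx}

\begin{thmx}[Kiming--Rustom]\label{thm:C} For every $n\in\N$,
$$
e_n,\ \es_n \in \frac1p M_0\left(\Z_p,\ge\frac p{p+1}\right) \cap M_0\left(\Z_p,\ge\frac23\cdot\frac p{p+1}\right).
$$
\end{thmx}

The difficulty lies in the first inclusion of Theorem \ref{thm:C}. In \cite[section 3]{kr} the function $\es_n$ is approximated by iterating a polynomial in twisted versions of $U$ and the $T_\ell$. That polynomial comes from a theorem of Serre \cite[Th\'eor\`eme 8]{serre}, and the denominators of all the iterates have to be controlled. Two further lemmas on $V$ in positive weight, proved by computing with canonical subgroups, then lead from $\es_n$ to $e_n$. We know of no other proof. The sequel \cite{kr2} carries the iteration over to the primes $2$ and $3$, but quotes this inclusion from \cite{kr} when $p\ge5$, and \cite{akw} also takes the rates of \cite{kr} as input.

We work with $e_n$ directly. Its Katz expansion is finite, so the inclusion certainly holds with some $p^{-c}$ in place of $p^{-1}$. The congruence $U(E_k)\equiv E_k \pmod{p^{k-1}}$ then lets us replace $c$ by $c-1$ as long as $c\ge2$. This descent, Proposition \ref{prop:descent}, takes a few lines. It makes Serre's theorem, the operators $T_\ell$, the study of iterates, and both lemmas on $V$ unnecessary. From the theory of overconvergent forms we need only three standard facts in weight $0$, due to Katz and to Coleman and Wan. They are stated in section \ref{sec:prelim}, and all three are also inputs to \cite{kr}. No result of \cite{kr} is assumed.

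Several ingredients are taken over from Kiming and Rustom: the functions $e_n$, the twisted $U$ operator, the congruence $e_n\equiv1\pmod{p^2}$, and the route from Theorem \ref{thm:C} to Theorems \ref{thm:B} and \ref{thm:A}. Estimates like those in Lemma \ref{lem:katz} (ii) and (iii) occur in their proofs of \cite[Lemma 3.12 and Theorem C]{kr} and in \cite{kr2}. The idea of playing the integrality of $q$-expansions against the denominator of $U$ goes back to Dwork, cf.\ \cite[\S3.11]{katz}. Improving a bound for an eigenform by means of its $U$-eigenvalue equation is familiar from analytic continuation, cf.\ \cite{buzzard}, and for the Eisenstein family at $2$ and $3$ from \cite{bk}, \cite{roe}.

With a little more work, not needed for the theorems above, we obtain sharper statements. Let $\delta_p(m)$ be the sum of the digits of $m$ in base $p$.

\begin{thmx}\label{thm:D} \begin{enumerate}[(i)]
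\item If $k=n(p-1)$ satisfies $\delta_p(k)=p-1$, and if $s\in\N$ satisfies $\delta_p(s)<p-1$, then
$$
e_n\in M_0\left(\Z_p,\ge\frac p{p+1}\right),\qquad \frac{V(E_k)}{E_k},\ \frac{V(\Es_{(s,0)})}{\Es_{(s,0)}}\in M_0\left(\Z_p,\ge\frac1{p+1}\right).
$$
\item Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} hold with $\frac{p-1}p$ in place of $\frac23$.
\end{enumerate}
\end{thmx}

Part (i) is \cite[Theorem E]{kr} without its hypothesis. That hypothesis, Condition 1 of \cite{kr}, is the assertion about $e_n$ for $1\le n\le p$, and it was checked there by computer for $p\le97$. We prove it by taking finite differences in the weight. The closest earlier result is due to Ahlgren, Castillo and Williams, who also use finite differences: their \cite[Theorem 1.2]{acw} implies the cases $n\le p-1$ of the condition, and together with Theorem \ref{thm:C} it would give another proof of part (ii). The rate $\frac{p-1}{p(p+1)}$ that part (ii) yields in Theorem \ref{thm:A} is the constant in a conjecture of Advocaat \cite[Conjecture 1]{advocaat}. That conjecture concerns the whole weight disc, and we do not prove it.

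\section{Preliminaries on Katz expansions}\label{sec:prelim} For $f\in\Z_p[[q]]$ let $v_p(f)$ be the least valuation of a coefficient of $f$. Congruences, limits and closures refer to this valuation. Write $E:=E_{p-1}$, and recall that $E\equiv1\pmod p$. Let $M_k(\Z_p)$ be the module of classical forms of level $1$ and weight $k$ with coefficients in $\Z_p$, and put
$$
F_n:=E^{-n}M_{n(p-1)}(\Z_p)\subseteq\Z_p[[q]]\qquad(n\ge0).
$$
Then $F_n\subseteq F_{n+1}$, $F_mF_n\subseteq F_{m+n}$, and $F_n\cap p\Z_p[[q]]=pF_n$. By the last property we can fix splittings $M_{i(p-1)}(\Z_p)=E\cdot M_{(i-1)(p-1)}(\Z_p)\oplus\B_i$ for $i\ge1$. Put $\B_0:=\Z_p$.

The ring $\M$ of $p$-adic modular functions over $\Z_p$ is the closure of $\bigcup_nF_n$. Each $f\in\M$ has a unique \emph{Katz expansion} $f=\sum_{i\ge0}b_i(f)E^{-i}$ with $b_i(f)\in\B_i$ tending to $0$, and
\begin{equation}\label{eq:min}
v_p(f)=\min_i v_p(b_i(f)).
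\end{equation}
Indeed, for $f\in F_n=\bigoplus_{i\le n}\B_iE^{-i}$ this follows from $F_n\cap p\Z_p[[q]]=pF_n$, and the general case follows by completion; cf.\ \cite[\S2.8]{katz}. In particular $\M\cap p\Z_p[[q]]=p\M$.

For rational $\rho$ with $0<\rho\le1$ we abbreviate
$$
M(\rho):=M_0(\Z_p,\ge\rho)=\{f\in\M \mid v_p(b_i(f))\ge\rho i \text{ for all } i\}.
$$
This set is closed by \eqref{eq:min}. It is therefore the closure of $\sum_ip^{\lceil\rho i\rceil}F_i$, which shows that it is a ring and does not depend on the splittings. The two cases that matter most are
$$
R:=M\left(\frac1{p+1}\right),\qquad S:=M\left(\frac p{p+1}\right).
$$

\begin{lem}\label{lem:katz} Let $f\in\Z_p[[q]]$ and $n,a\in\N$.
\begin{enumerate}[(i)]
\item If $f\in F_n$ and $f$ is congruent modulo $p^n$ to an element of $S$, then $f\in S$.
\item If $f\in S$ and $f\equiv0\pmod{p^3}$, then $f\in p^2R$.
\item If $pf\in S$ and $f$ is congruent modulo $p^a$ to a constant, then $f\in M\bigl(\frac a{a+1}\cdot\frac p{p+1}\bigr)$.
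\end{enumerate}
\end{lem}

\begin{proof} In each case $f\in\M$. Put $w_i:=v_p(b_i(f))$ and use \eqref{eq:min}.

(i) For $i>n$ we have $b_i(f)=0$. For $i\le n$ we have $w_i\ge\min\{n,\frac{pi}{p+1}\}=\frac{pi}{p+1}$.

(ii) As $w_i\ge3$, we have $w_i-2\ge w_i/3\ge w_i/p\ge\frac i{p+1}$.

(iii) For $i\ge1$ we have $w_i\ge a$, and so $w_i\ge\frac a{a+1}(w_i+1)\ge\frac a{a+1}\cdot\frac{pi}{p+1}$.
\end{proof}

We now state the results that we quote. Let $O$ be the ring of integers of a finite extension of $\Q_p$, and let $0\ne r\in O$. Katz' ring $M_0(O,r)$ of $r$-overconvergent modular functions consists of the sums $\sum_ib_iE^{-i}$ with $b_i\in\B_i\otimes O$ for which $v_p(b_i)-iv_p(r)$ is non-negative and tends to $\infty$, cf.\ \cite[Proposition 2.8.1]{katz}. Put
$$
g:=\frac E{V(E)}\in1+p\Z_p[[q]].
$$

\begin{theorem}[Katz, Coleman--Wan] Suppose that $v_p(r)<\frac1{p+1}$. Then:
\begin{enumerate}[(a)]
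\item $V$ maps $M_0(O,r^p)$ into $M_0(O,r)$ \cite[Theorem 3.3]{katz};
\item $pU$ maps $M_0(O,r)$ into $M_0(O,r^p)$ \cite[Lemma 3.11.4]{katz};
\item $g$ is a unit of $M_0(O,r)$ \cite[Lemma 2.1]{wan}.
\end{enumerate}
\end{theorem}

Katz works at a level $N\ge3$. One gets level $1$ from level $3$ by taking invariants under $\mathrm{GL}_2(\Z/3\Z)$, whose order is prime to $p$.

We have $M_0(\Z_p,1)=\M$, and $M(\rho)\subseteq M_0(O,r)$ whenever $v_p(r)<\rho$. Conversely, an element of $\M$ that lies in $M_0(O,r)$ for values $v_p(r)$ arbitrarily close to $\rho$ lies in $M(\rho)$. Varying $O$ and $r$ in the theorem therefore gives
\begin{equation}\label{eq:inputs}
V(M(p\rho))\subseteq M(\rho)\ \text{ for } \rho\le\tfrac1{p+1},\qquad pU(R)\subseteq S,\qquad g\in R^\times .
\end{equation}

Finally, we recall Serre's construction of the $p$-adic Eisenstein series \cite[\S1.6]{serre}. If $s\in\N$ and $(k_m)$ is a sequence of positive multiples of $p-1$, then
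\begin{equation}\label{eq:limit}
E_{k_m}\to\Es_{(s,0)}\quad\text{provided that } k_m\to\infty \text{ in } \R \text{ and } k_m\to s \text{ in } \Z_p .
\end{equation}

\section{Classical Eisenstein series and descent}\label{sec:descent} In this section $n\in\N$ and $k=n(p-1)$.

\begin{lem}\label{lem:congr} We have $e_n\equiv1\pmod{p^2}$ and $U(g^ne_n)\equiv e_n\pmod{p^n}$.
\end{lem}

\begin{proof} The von Staudt--Clausen theorem gives $1/B_k\equiv-p\pmod{p^2}$, and Fermat's little theorem gives $\sigma_{k-1}(m)\equiv\sigma_{p-2}(m)\pmod p$. With $\psi:=\sum_{m\ge1}\sigma_{p-2}(m)q^m$ we obtain
$$
E_k\equiv1+2kp\psi\equiv\bigl(1+2(p-1)p\psi\bigr)^n\equiv E^n\pmod{p^2}.
$$

A divisor of $pm$ that does not divide $m$ is a multiple of $p$. Hence $U(E_k)\equiv E_k\pmod{p^{k-1}}$, and $k-1\ge n$. The formal identity $U(f\cdot V(h))=U(f)\cdot h$ now gives
$$
U(g^ne_n)=U\bigl(E_k\cdot V(E^{-n})\bigr)=U(E_k)\cdot E^{-n}\equiv e_n\pmod{p^n}. 
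$$
\end{proof}

\begin{prop}[Descent]\label{prop:descent} We have $pe_n\in S$ and $e_n\in1+pR$.
\end{prop}

\begin{proof} As $e_n\in F_n$, we have $p^ne_n\in S$. Let $c$ be the least integer $\ge1$ with $p^ce_n\in S$. By Lemma \ref{lem:congr} the element $p^c(e_n-1)$ of $S$ is $\equiv0\pmod{p^3}$, so Lemma \ref{lem:katz} (ii) gives
\begin{equation}\label{eq:step}
p^c(e_n-1)\in p^2R.
\end{equation}

Suppose that $c\ge2$. Then $p^{c-2}e_n\in R$ by \eqref{eq:step}, and hence
$$
pU(g^n\cdot p^{c-2}e_n)\in S
$$
by \eqref{eq:inputs}. By Lemma \ref{lem:congr} this element is congruent modulo $p^n$ to $p^{c-1}e_n\in F_n$. Lemma \ref{lem:katz} (i) now gives $p^{c-1}e_n\in S$, contrary to the choice of $c$. Thus $c=1$, and \eqref{eq:step} says that $e_n\in1+pR$.
\end{proof}

\begin{cor}\label{cor:transfer} Let $c\in\{0,1\}$ and $\rho\le\frac1{p+1}$. If $p^ce_n\in M(p\rho)$, then $p^c\,V(E_k)/E_k\in M(\rho)$.
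\end{cor}

\begin{proof} The ring $R$ is closed, so the geometric series shows that $e_n\in1+pR$ is a unit of $R$. In the identity
$$
p^c\,\frac{V(E_k)}{E_k}=V(p^ce_n)\cdot(g^ne_n)^{-1}
$$
the first factor lies in $M(\rho)$ and the second in $R\subseteq M(\rho)$, by \eqref{eq:inputs}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:C}, \ref{thm:B} and \ref{thm:A}}\label{subsec:ABC}

\begin{proof}[Proof of Theorem \ref{thm:C}] We have $pe_n\in S$ by Proposition \ref{prop:descent}. As $e_n\equiv1\pmod{p^2}$, Lemma \ref{lem:katz} (iii) gives $e_n\in M(\frac23\cdot\frac p{p+1})$. By \eqref{eq:limit} and $E^{p^m}\to1$ we have $\es_n=\lim_me_{n+p^m}$. The rings $M(\rho)$ are closed, so both inclusions hold for $\es_n$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}] By Theorem \ref{thm:C} we may apply Corollary \ref{cor:transfer} with $(c,\rho)=(1,\frac1{p+1})$ and with $(c,\rho)=(0,\frac23\cdot\frac1{p+1})$.
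\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}] The weights $k_m:=s+(p-2)sp^m$ are multiples of $p-1$ and satisfy the conditions in \eqref{eq:limit}. Both $V$ and inversion are continuous on $1+p\Z_p[[q]]$, so
$$
\frac{V(E_{k_m})}{E_{k_m}}\to\frac{V(\Es_{(s,0)})}{\Es_{(s,0)}}.
$$
The inclusions of Theorem \ref{thm:B} pass to the limit, as the rings $M(\rho)$ are closed.
\end{proof}

This completes the proof of the main theorem. The rest of the section concerns Theorem \ref{thm:D} only.

\subsection{Integrality of \texorpdfstring{$T_p(E^n)/E^n$}{Tp(En)/En}}\label{subsec:Tp} We follow \cite[section 4.4]{kr} in comparing $e_n$ with a power sum and applying Newton's identities. Let $\zeta$ be a primitive $p$th root of unity. In $\Z_p[\zeta][[q^{1/p}]]$ put
$$
g_0:=p^{p-1}g^{-1},\qquad g_j:=g(\zeta^jq^{1/p})\quad(1\le j\le p).
$$
The Hecke operator $T_p=U+p^{k-1}V$ preserves $M_k(\Z_p)$. So for $n\in\N$ the function $t_n:=T_p(E^n)/E^n$ lies in $F_n$, and
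\begin{equation}\label{eq:tn}
t_n=U(g^n)+p^{n(p-1)-1}g^{-n}=\frac1p\sum_{j=0}^pg_j^n .
\end{equation}

\begin{lem}\label{lem:tn} For all $n\in\N$ we have $e_n-t_n\in S$ and $pt_n\in S$. If $n\le p$, then $t_n\in S$.
\end{lem}

\begin{proof} By Lemma \ref{lem:congr} and \eqref{eq:tn}, the element $e_n-t_n$ of $F_n$ is congruent modulo $p^n$ to $U(g^n(e_n-1))$. The latter lies in $U(pR)\subseteq S$ by Proposition \ref{prop:descent}. So $e_n-t_n\in S$ by Lemma \ref{lem:katz} (i), and then $pt_n\in S$ because $pe_n\in S$.

Now let $n\le p$. By \eqref{eq:tn} the element $d_n:=\sum_{m=1}^n(-1)^m\binom nmt_m$ of $F_n$ equals
$$
U\bigl((1-g)^n\bigr)-1+\sum_{m=1}^n(-1)^m\binom nmp^{m(p-1)-1}g^{-m}.
$$
As $g\equiv1\pmod p$, the first term vanishes modulo $p^n$, and the $m$th term of the sum is congruent to a constant modulo $\binom nmp^{m(p-1)}$. This modulus is a multiple of $p^n$: for $m=1$ it is $np^{p-1}$, and for $m\ge2$ we have $m(p-1)\ge p$. Hence $d_n\in S$ by Lemma \ref{lem:katz} (i), and $t_n\in S$ follows by induction on $n$.
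\end{proof}

Write $P(X):=\prod_{j=0}^p(X-g_j)=\sum_{m=0}^{p+1}(-1)^mx_mX^{p+1-m}$. Newton's identities read
\begin{equation}\label{eq:newton}
mx_m=p\sum_{i=1}^m(-1)^{i-1}x_{m-i}t_i\qquad(1\le m\le p+1).
\end{equation}
By Lemma \ref{lem:tn} they give successively $x_1,\ldots,x_{p-1}\in pS$ and $x_p,x_{p+1}\in S$. Thus $P\in S[X]$, and
\begin{equation}\label{eq:P}
P\equiv X^{p+1}-x_pX+x_{p+1}\pmod{pS[X]}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:D}}\label{subsec:D} For $Q\in S[X]$ put $\lambda(Q):=\sum_{j=0}^pQ(g_j)$. Then $\lambda(1)=p+1$, and $\lambda(X^n)=pt_n$ for $n\in\N$. So $\lambda$ is an $S$-linear map $S[X]\to S$ that vanishes on the multiples of $P$. In part (i) we replace the recurrences of \cite[section 4.3]{kr} by the classical digit argument for the vanishing of power sums over an $\F_p$-vector space.

\begin{proof}[Proof of Theorem \ref{thm:D}] (i) Let $I$ be the ideal $(p,P)$ of $S[X]$, and embed $S[X]$ in $S[Z]$ by $X=Z^{p-1}$. Since $S[Z]$ is free over $S[X]$ on $1,Z,\ldots,Z^{p-2}$, we have $IS[Z]\cap S[X]=I$.

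In the ring $S[Z]/IS[Z]$ we have $p=0$ and, by \eqref{eq:P},
$$
Z^{p^2}=x_pZ^p-x_{p+1}Z .
$$
In that ring the module $SZ+SZ^p$ is therefore stable under taking $p$th powers, and it contains every $Z^{p^j}$. If $\delta_p(k)=p-1$, then $X^n=Z^k$ is a product of $p-1$ elements $Z^{p^j}$. It is thus an $S$-linear combination of the monomials $Z^{p-1-i}Z^{pi}=X^{i+1}$ with $0\le i\le p-1$. Back in $S[X]$ this says that
$$
X^n\in I+SX+\cdots+SX^p .
$$
By Lemma \ref{lem:tn} the map $\lambda$ sends the right hand side into $pS$. Hence $t_n\in S$, and so $e_n\in S$ by the same lemma. Corollary \ref{cor:transfer} gives $V(E_k)/E_k\in R$.

If $\delta_p(s)<p-1$, put $k_m:=s+(p-1-\delta_p(s))p^m$ for $p^m>s$. These weights have digit sum $p-1$, so they are multiples of $p-1$, and $V(E_{k_m})/E_{k_m}\in R$. We pass to the limit as in the proof of Theorem \ref{thm:A}.

(ii) Let $n\in\N$. Dividing $X^{n-1}$ by $P$ shows that $X^n$ is congruent modulo $P$ to an element of $SX+\cdots+SX^{p+1}$. Applying $\lambda$ and Lemma \ref{lem:tn} we find $e_n\in S+St_{p+1}$. The case $m=p+1$ of \eqref{eq:newton} then gives
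$$
e_n\in S+S\cdot\frac{x_{p+1}}p .
$$
Now $x_{p+1}\in S$, and $x_{p+1}=p^{p-1}g^{-1}g_1\cdots g_p\equiv p^{p-1}\pmod{p^p}$ because $g\equiv1\pmod p$. By Lemma \ref{lem:katz} (iii) with $a=p-1$, the element $x_{p+1}/p$ lies in $M(\frac{p-1}p\cdot\frac p{p+1})$. Hence so does $e_n$. The statements for $\es_n$, $V(E_k)/E_k$ and $V(\Es_{(s,0)})/\Es_{(s,0)}$ follow from Corollary \ref{cor:transfer} and the limits in section \ref{subsec:ABC}.
\end{proof}

\section{A numerical example}\label{sec:example} Let $p=5$ and $n=6$, so that $k=24$ and $\delta_5(k)=8$. According to the computation in \cite[section 5.1]{kr},
$$
e_6=1+c_1\frac{\Delta}{E_4^3}+c_2\frac{\Delta^2}{E_4^6}\qquad\text{with } v_5(c_1)=v_5(c_2)=4 .
$$
Thus $e_6\in M(\rho)$ exactly when $\rho\le\frac46=\frac45\cdot\frac56$. In particular $e_6\notin S$, so the descent of Proposition \ref{prop:descent} cannot in general be continued to $c=0$. The example also shows that for $p=5$ no constant larger than $\frac{p-1}p$ can replace $\frac23$ in Theorem \ref{thm:C}.

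\end{document}
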